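\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title{The minimal Wasserstein variation in deformation models: sharp conditions for a limit law and the nonparametric null case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the minimal Wasserstein $r$-variation, $r>1$, of several empirical distributions on the line over a class of monotone deformations. Centered at its population value, it has a $\sqrt n$ limit law for every uniformly Lipschitz class if and only if $\int_0^\infty\p(|X_j|^r>x)^{1/2}dx<\infty$ for each sample. No density, connected support, differentiability or compactness is required. The theorem extends to equicontinuous classes, and every pointwise bounded family that is not equicontinuous yields a model without a limit law. When the deformation model holds, we find the limit law for nonparametric convex classes. Both limits can be bootstrapped.
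\end{abstract}

\section{Introduction}

Samples that describe the same phenomenon are often recorded on different scales, and must be aligned before they are compared. Quantile normalization of gene expression data \cite{Bolstad} is a familiar instance. A deformation model says that the alignment can be made exactly: there are monotone maps $\varphi_1,\dots,\varphi_J$ in a prescribed class such that $\varphi_1(X_1),\dots,\varphi_J(X_J)$ have the same law.

Inference on such relations by means of Wasserstein distances goes back to \cite{MC,FM}. Del Barrio, Lescornel and Loubes \cite{BLL} measure the fit by the smallest quadratic Wasserstein variation $A$ that the deformations can achieve, and estimate it by its empirical version $A_n$. Their main result, Theorem~3.1 (see also \cite[Theorem~4]{BGLL}), is a limit law for $\sqrt n(A_n-A)$. It assumes $C^2$ distribution functions with positive densities, two further conditions on these densities, moments of order greater than four, and a class that is compact in a $C^1$ norm. When the model holds the limit is zero, and a nondegenerate law is obtained there only for smooth parametric classes.

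Later work has relaxed these hypotheses in other settings. For one pair of laws on the line and no deformation, see \cite{BGL,BFK} and the survey \cite{survey}, where centering at the population cost relies on conditions on the densities. For a fixed bounded cost, \cite{SM,HKSM} allow disconnected supports and obtain suprema of Gaussian processes over the Kantorovich potentials. The closest result on an infimum of transport costs is that of Hundrieser, Mordant, Weitkamp and Munk \cite{HMWM}. It concerns two laws on compact spaces and a compact family of costs, and uses a continuity property of the sets of potentials, guaranteed when these are unique.

In this work we determine what the limit theorem needs on the line, for any number of samples and any order $r>1$. The model is recalled in Section~\ref{s:model}. In Section~\ref{s:main} we prove a limit law for arbitrary distributions, in which an explicit non-Gaussian term accounts for the common jumps of the quantile functions. We then identify the exact tail condition under which it holds for all Lipschitz classes. For $r=2$, four moments are not enough. We also show that equicontinuity is the exact condition under which a limit law holds for all compactly supported laws and all subclasses. Section~\ref{s:null} gives the limit law under the null hypothesis for nonparametric classes, and Section~\ref{s:test} the resulting tests. The case $r=1$ and multivariate data are not treated. All proofs are in Section~\ref{s:app}.

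\section{The deformation model and its alignment cost}\label{s:model}

Fix $J\ge2$ and $r>1$. We observe $J$ independent samples $X_{1,j},\dots,X_{n,j}$, the $j$-th consisting of i.i.d.\ copies of a real variable $X_j$ with law $\mu_j$. Let $Q_j$ be the left-continuous quantile function of $\mu_j$, let $\mu_{n,j}$ be the empirical measure, and let $I_j$ be an interval with $\mu_j(I_j)=1$.

A \emph{deformation class} is any nonempty set $\G$ of vectors $\varphi=(\varphi_1,\dots,\varphi_J)$ of continuous nondecreasing maps $\varphi_j:I_j\to\R$. It is \emph{uniformly Lipschitz} if all these maps have a common Lipschitz constant $L$. It is \emph{equicontinuous} if, for each $j$, the maps $\varphi_j$ form an equicontinuous family at every point of $I_j$. The Wasserstein $r$-variation is
\[
V_r^r(\nu_1,\dots,\nu_J)=\inf_\eta\frac1J\sum_{j=1}^JW_r^r(\nu_j,\eta),
\]
the infimum being attained at a barycenter (see \cite{AC} for $r=2$). Writing $\mu(\varphi)$ for the image of $\mu$ under $\varphi$, we set
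\[
A=\inf_{\varphi\in\G}V_r^r\big(\mu_1(\varphi_1),\dots,\mu_J(\varphi_J)\big),\qquad
A_n=\inf_{\varphi\in\G}V_r^r\big(\mu_{n,1}(\varphi_1),\dots,\mu_{n,J}(\varphi_J)\big).
\]
The statistic $A_n$ is upper semicontinuous in the observations, hence measurable.

These quantities are computed from quantile functions. For $y\in\R^J$ let
\[
T(y)=\min_{z\in\R}\frac1J\sum_{j=1}^J|y_j-z|^r .
\]
The minimizer $z(y)$ is unique, continuous and nondecreasing in each coordinate. Hence $T$ is $C^1$, with $\partial_jT(y)=\frac rJ|y_j-z(y)|^{r-1}\sgn(y_j-z(y))$ and $|\partial_jT(y)|\le C\max_k|y_k|^{r-1}$. On $\LL=L^r(0,1)^J$, normed by $\|y\|^r=\frac1J\sum_j\|y_j\|_r^r$, put
\[
U(y)=\int_0^1T(y(t))\,dt,\qquad N(y)=U(y)^{1/r}.
\]
With $\one=(1,\dots,1)$, $N$ is the distance to the subspace $\{z\one:z\in L^r(0,1)\}$, so it is a seminorm bounded by $\|\cdot\|$.

The coordinates of $q_\varphi=(\varphi_j\circ Q_j)_j$ are the quantile functions of the deformed laws, and $z(q_\varphi)$ is nondecreasing. Since $W_r$ is the $L^r$ distance between quantile functions,
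\[
A=\inf_{q\in\Q}U(q),\qquad \Q=\{q_\varphi:\varphi\in\G\}.
\]
Throughout, $B=(B_1,\dots,B_J)$ is a vector of independent Brownian bridges and $\rightharpoonup$ denotes convergence in distribution.

\section{Nonparametric model: the limit law and its conditions}\label{s:main}

Our first assumption concerns the envelopes $H_j(x)=\sup_{\varphi\in\G}|\varphi_j(x)|$:
\begin{equation}\tag{E}\label{E}
\int_0^\infty\p\big(H_j(X_j)^r>x\big)^{1/2}dx<\infty,\qquad 1\le j\le J.
\end{equation}
A sequence $q^n\in\Q$ is \emph{minimizing} if $U(q^n)\to A$. We say that it converges to $q$ if each $q_j$ is nondecreasing and left-continuous and $q^n_j\to q_j$ at the continuity points of $q_j$. Let $\Gamma$ be the set of limits of minimizing sequences. Under \eqref{E}, Helly's theorem and dominated convergence show that $\Gamma$ is nonempty and that $U=A$ on $\Gamma$. Call $u\in(0,1)$ a \emph{common jump} of $q$ if at least two coordinates of $q$ jump at $u$. The second assumption is that common jumps are not split:
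\begin{equation}\tag{S}\label{S}
\parbox{0.82\textwidth}{if a minimizing sequence $q^n$ converges to $q$ and $u$ is a common jump of $q$, there are $v_n\to u$ with $q^n(v_n-)\to q(u-)$ and $q^n(v_n+)\to q(u+)$.}
\end{equation}

Condition \eqref{E} holds if the envelopes have a moment of order greater than $2r$. Condition \eqref{S} is void if no element of $\Gamma$ has a common jump. For instance, one sample may be deformed by an arbitrary class when the others have connected supports and equicontinuous deformations.

To describe the limit, let $q[u,b]$, for $b\in\R^J$, be the vector whose $j$-th coordinate is $q_j(u+)$ if $b_j>0$ and $q_j(u-)$ otherwise. Let $dq_j^c$ be the nonatomic part of $dq_j$. For continuous $\beta:[0,1]\to\R^J$ define
\begin{equation}\label{D}
D(q;\beta)=\sum_{j=1}^J\int_0^1\beta_j\,\partial_jT(q)\,dq_j^c+\sum_u\int_\R\Big\{T\big(q[u,s\one+\beta(u)]\big)-T\big(q[u,s\one]\big)\Big\}ds,
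\end{equation}
where $u$ runs over the jumps of $q$, and put $\Psi(\beta)=\inf_{q\in\Gamma}D(q;\beta)$. Lemma~\ref{l:tail} shows that, under \eqref{E}, almost surely $D(q;B)$ converges absolutely and is bounded on $\Gamma$.

\begin{theo}\label{t:main}
Under \eqref{E}, the sequence $\sqrt n(A_n-A)$ is tight. Under \eqref{E} and \eqref{S},
\begin{equation}\label{clt}
\sqrt n\,(A_n-A)\rightharpoonup\Psi(B)=\inf_{q\in\Gamma}D(q;B).
\end{equation}
Condition \eqref{S} holds for every equicontinuous class, whatever the laws $\mu_j$.
\end{theo}

For $r=2$ the limit has a simple form. Put $m_j(u)=\frac12(q_j(u-)+q_j(u+))$, $\bar m=\frac1J\sum_jm_j$ and $\Delta q_j(u)=q_j(u+)-q_j(u-)$. We have $T(y)=J^{-2}\sum_{j<k}(y_j-y_k)^2$, and
\[
\int_\R(\sgn(s+b)-\sgn s)\,ds=2b,\qquad\int_\R(1-\sgn(s+b)\sgn(s+b'))\,ds=2|b-b'|.
\]
Expanding the squares in \eqref{D} therefore gives
\begin{equation}\label{D2}
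D(q;B)=\frac2J\sum_{j}\int_0^1(m_j-\bar m)B_j\,dq_j+\frac1{J^2}\sum_{j<k}\sum_u\Delta q_j(u)\Delta q_k(u)\,|B_j(u)-B_k(u)|.
\end{equation}
In the smooth setting of \cite{BLL} there are no jumps and $dq_j=(\varphi_j'/f_j)(Q_j(t))\,dt$, where $f_j$ is the density of $\mu_j$. This is the limit found there. For any $r$, if $\Gamma$ is a single point without common jumps, then $\Psi$ is linear and the limit is centered normal.

For Lipschitz classes no envelope is needed, and the condition on the distributions is exact. Subtracting the same constant from $\varphi_1,\dots,\varphi_J$ changes neither $A$ nor $A_n$. For these classes we use this to impose $q_1(1/2)=0$ on $\Q$ before defining $\Gamma$.

\begin{theo}\label{t:lip}
Let $\mu_1,\dots,\mu_J$ be any laws with finite $r$-th moments. The following are equivalent.
\begin{enumerate}
\item[i)] For every $j$,
\begin{equation}\tag{M}\label{M}
\int_0^\infty\p(|X_j|^r>x)^{1/2}dx<\infty.
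\end{equation}
\item[ii)] For every uniformly Lipschitz class, $\sqrt n(A_n-A)$ converges in distribution.
\item[iii)] For every uniformly Lipschitz class, $\sqrt n(A_n-A)$ is tight.
\end{enumerate}
When they hold, the limit is given by \eqref{clt}.
\end{theo}

This contains Theorem~3.1 of \cite{BLL}. Of its assumptions only monotonicity, the bound on the derivatives and a weakened moment condition remain. Condition \eqref{M} is the condition of del Barrio, Gin\'e and Matr\'an \cite{BGM} for $W_1$, applied to $|X_j|^r$. It cannot be replaced by a finite moment of order $2r$, however smooth the laws are. If that moment is finite and \eqref{M} fails, the proof produces a class for which each individual criterion is asymptotically normal, while $\sqrt n(A_n-A)\to-\infty$ in probability.

One would like \eqref{E} alone to imply the existence of a limit law. This is false, and the next result locates the obstruction.

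\begin{theo}\label{t:equi}
Let $\mathcal H$ be a pointwise bounded family of continuous nondecreasing maps $\R\to\R$, and let $J=2$. The following are equivalent.
\begin{enumerate}
\item[i)] $\mathcal H$ is equicontinuous at every point.
\item[ii)] For all compactly supported $\mu_1,\mu_2$ and all nonempty $\mathcal H'\subset\mathcal H$, the statistic $\sqrt n(A_n-A)$ of the class $\mathcal H'\times\{\id\}$ converges in distribution.
\end{enumerate}
\end{theo}

The necessity in Theorems~\ref{t:lip} and~\ref{t:equi} refers to the quantifiers in their statements. We do not claim that \eqref{E} or \eqref{S} is necessary for each individual model.

\section{Nonparametric model under the null}\label{s:null}

In this section $\G$ is uniformly Lipschitz, the $\mu_j$ have finite $r$-th moments, and $A=0$. We assume that each $Q_j$ is locally absolutely continuous and that
\begin{equation}\tag{J}\label{J}
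\JJ_r(Q_j):=\int_0^1(t(1-t))^{r/2}\,Q_j'(t)^r\,dt<\infty .
\end{equation}
This is the functional of Bobkov and Ledoux \cite{BL}. Under \eqref{J} the limit in \eqref{clt} is zero, and the right normalization is $n^{r/2}$.

Let $\overline\Q$ be the closure in $\LL$ of $\{q_\varphi+c\one:\varphi\in\G,\ c\in\R\}$, and let $\Gamma_0=\{g:g\one\in\overline\Q\}$ be the set of templates. Each template is locally absolutely continuous, with $0\le g'\le LQ_j'$. Put $\Pi y=y-\frac1J(\sum_jy_j)\one$. For $g\in\Gamma_0$ define
\[
\mathcal T_g=\{h\in\LL:\dist(g\one+\eps h,\overline\Q)=o(\eps)\text{ as }\eps\downarrow0\},
\]
and let $C_g$ be the closure of $\Pi\mathcal T_g$. We use a regularity condition of the type introduced by Chernoff \cite{Chernoff} (see also \cite{Geyer}):
\begin{equation}\tag{R}\label{R}
\parbox{0.82\textwidth}{if $q^n\in\overline\Q$, $q^n\to g\one$ in $\LL$, $\eps_n\downarrow0$ and $\Pi q^n/\eps_n\to h$ weakly in $\LL$, then $h\in C_g$.}
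\end{equation}

\begin{theo}\label{t:null}
Under \eqref{J} and \eqref{R},
\begin{equation}\label{nulllim}
n^{r/2}A_n\rightharpoonup\inf_{g\in\Gamma_0}\ \inf_{h\in C_g}U(g'B+h).
\end{equation}
Every convex class satisfies \eqref{R}, and $C_g$ is then the closed cone generated by $\Pi\overline\Q$. Conversely, if $\mu_1=\dots=\mu_J$, $\G=\{(\id,\dots,\id)\}$ and $n^{r/2}A_n$ is tight, then \eqref{J} holds.
\end{theo}

No identifiability is required. The theorem applies, for example, to all $L$-Lipschitz nondecreasing maps, to those among them that are convex, and to location-scale families with a convex parameter set and bounded slopes.

As an illustration take $r=J=2$, let $\varphi_1$ range over the $1$-Lipschitz nondecreasing maps, and let $\varphi_2=\id$. Then $A=0$ says that $\mu_2$ precedes $\mu_1$ in the dispersive order. Suppose that $\mu_1=\mu_2$ has no atoms and satisfies \eqref{J}. Then $C_g$ consists of the pairs $(f,-f)$ with $f\in L^2$ nonincreasing, and $nA_n\rightharpoonup\frac12\dist^2(Q_1'B_1,\mathcal M)$, where $\mathcal M$ is the cone of nondecreasing functions in $L^2(0,1)$.

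Parametric models are also covered. Let $\theta\mapsto q_\theta\in\LL$ be continuous on a compact subset of $\R^p$, and let $U(q_\theta)$ vanish only at an interior point $\theta^\star$. Suppose that the map has a derivative $\dot q$ at $\theta^\star$ and that $\Pi\dot q$ is injective. The expansion $\Pi q_\theta=\Pi\dot q(\theta-\theta^\star)+o(|\theta-\theta^\star|)$ gives \eqref{R}, with $C_g=\Pi\dot q(\R^p)$. For $r=2$, solving the quadratic problem in \eqref{nulllim} yields Theorem~4.3 of \cite{BLL}, with no second derivatives.

Condition \eqref{R} cannot simply be dropped. Take $r=J=2$, uniform laws on $(0,1)$, $\varphi_2=\id$, and $\varphi_1(x)=x+a_k$ with $a_k=2^{-k^2}$, $k\ge1$. Then $4nA_n$ converges in law to $\|B_1-B_2\|_2^2$ along $n=(a_ka_{k+1})^{-1}$, and to $\min(\|B_1-B_2\|_2^2,\|B_1-B_2+1\|_2^2)$ along $n=a_k^{-2}$.

\section{Testing procedures}\label{s:test}

Let $A_m^*$ be the minimal variation computed from independent bootstrap samples of size $m=m_n$ drawn from $\mu_{n,1},\dots,\mu_{n,J}$. Resampling with $m=o(n)$ is the usual remedy for nonlinear limits \cite{Dumbgen}. For \eqref{clt}, \cite{BLL} requires $m=o(\sqrt n)$ and \cite{BGLL} requires $m=O(\sqrt n)$.

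\begin{theo}\label{t:boot}
Let $m\to\infty$ and $m/n\to0$.
\begin{enumerate}
\item[i)] Assume \eqref{E} and \eqref{S}, or else that $\G$ is uniformly Lipschitz and \eqref{M} holds. Then the conditional law of $\sqrt m(A_m^*-A_n)$ given the data converges weakly, in probability, to the law of $\Psi(B)$. If $\Gamma$ is a single point without common jumps, this is also true for $m=n$.
\item[ii)] Under the assumptions of \eqref{nulllim}, the conditional law of $m^{r/2}A_m^*$ converges in the same sense to the limit in \eqref{nulllim}.
\end{enumerate}
\end{theo}

To test $A\ge\Delta_0$ against $A<\Delta_0$, reject when $\sqrt n(A_n-\Delta_0)$ is below the conditional $\alpha$-quantile in i). To test $A=0$, reject when $n^{r/2}A_n$ exceeds the conditional $(1-\alpha)$-quantile in ii). The rejection probability tends to $\alpha$, at $A=\Delta_0$ and at $A=0$ respectively, whenever the limit distribution function is continuous and strictly increasing at the quantile used. The second procedure is a goodness of fit test for nonparametric deformation models. It is consistent, because $A_n$ and $A_m^*$ both tend to $A$ and $n/m\to\infty$.

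\section{Appendix}\label{s:app}

We represent $X_{i,j}$ as the image under $Q_j$ of a uniform variable. Let $\tau_{n,j}$ be the empirical quantile function of the $j$-th uniform sample, and $\tau_n=(\tau_{n,j})_j$. Compositions of vectors are taken coordinatewise. With
\[
A(\tau)=\inf_{q\in\Q}U(q\circ\tau)
\]
we have $A_n=A(\tau_n)$. By Skorokhod's representation \cite[Chapter~3]{SW} we may assume that $\sqrt n(\tau_n-\id)\to B$ uniformly, almost surely. The uniform empirical processes then converge uniformly to $-B$. Let $((\tau_m^*)_m,B^*)$ be an independent copy of $((\tau_m)_m,B)$. Then $A(\tau_n\circ\tau_m^*)$ is a version of $A_m^*$.

Put $w(t)=\min(t,1-t)$. For a vector $\tau$ of nondecreasing maps of $(0,1)$ into itself, let $G_j(u)$ be the length of $\{t:\tau_j(t)\le u\}$, and set
\[
M(\tau)=\max_j\sup_t\frac{w(t)}{w(\tau_j(t))},\qquad s_k(\tau)=\max_j\sup_{w(u)\le2^{-k}}|G_j(u)-u|\quad(k\ge1).
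\]
The letter $C$ denotes constants that do not depend on $n$, $k$ or $q$.

\begin{lem}\label{l:time}
Let $(\tau^n,\eps_n,\beta)$ be one of
\[
(\tau_n,n^{-1/2},B),\qquad(\tau_n\circ\tau_m^*,m^{-1/2},B^*),\qquad(\tau_n\circ\tau_n^*,n^{-1/2},B+B^*),
\]
where $m\to\infty$ and $m/n\to0$. Then:
\begin{enumerate}
\item[i)] $(\tau^n-\id)/\eps_n\to\beta$ uniformly, almost surely;
\item[ii)] $M(\tau^n)$ is tight, $\E s_k(\tau^n)\le C\eps_n2^{-k/2}$, and $\E\sup_{w\le2^{-k}}|\beta|\le C2^{-k/2}$;
\item[iii)] if $f^n\to f$ in $\LL$, with $f^n$ nonrandom and Borel, then $\|f^n\circ\tau^n-f\|\to0$ in probability.
\end{enumerate}
\end{lem}

\begin{proof}
Part i) follows from $\tau_n\circ\tau_m^*-\id=(\tau_m^*-\id)+(\tau_n-\id)\circ\tau_m^*$.

Let $G_n$ be a uniform empirical distribution function. Daniels' identity $\p(\sup_uG_n(u)/u\ge M)=1/M$ \cite[Chapter~9]{SW}, applied at both endpoints, shows that $M(\tau_n)$ is tight. Moreover $M(\tau\circ\tau')\le M(\tau)M(\tau')$. Doob's inequality for the martingale $(G_n(u)-u)/(1-u)$, and symmetry, give
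\[
\E\sup_{u\le\delta}|G_n(u)-u|\le C\sqrt{\delta/n},\qquad0\le\delta\le1.
\]
The same holds at the right endpoint, and the same argument applies to a Brownian bridge. The function $G$ of a composition is $G_m^*\circ G_n$. Conditioning on $G_n$,
\[
\E\sup_{u\le\delta}|G_m^*(G_n(u))-u|\le C\,\E\sqrt{G_n(\delta)/m}+C\sqrt{\delta/n}\le C\sqrt{\delta/m}.
\]
This proves ii).

Empirical measures are unbiased, so $\E\|f\circ\tau^n\|^r=\|f\|^r$ for every Borel $f$. For $\tilde f$ continuous on $[0,1]$,
\[
\|f^n\circ\tau^n-f\|\le\|(f^n-\tilde f)\circ\tau^n\|+\|\tilde f\circ\tau^n-\tilde f\|+\|\tilde f-f\|.
\]
The middle term tends to zero by i). Taking $\tilde f$ close to $f$ proves iii).
\end{proof}

The next lemma controls the tails uniformly over the class. Put
\[
R_K(\tau)=\sup_{q\in\Q}\int_{w\le2^{-K}}|T(q\circ\tau)-T(q)|\,dt.
\]
Let $|D|_K(q;\beta)$ be the expression \eqref{D} restricted to $\{w\le2^{-K}\}$, with absolute values inside all integrals.

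\begin{lem}\label{l:tail}
Assume \eqref{E}, and let $(\tau^n,\eps_n,\beta)$ be as in Lemma~\ref{l:time}. Then $R_1(\tau^n)/\eps_n$ is tight, and
\[
\lim_{K\to\infty}\sup_n\p\big(R_K(\tau^n)>\eta\eps_n\big)=0\quad\text{for every }\eta>0.
\]
Almost surely, $\sup_{q\in\Gamma}|D|_K(q;\beta)$ is finite for all $K\ge1$ and tends to zero as $K\to\infty$.
\end{lem}

\begin{proof}
For $0<\delta\le1/2$ let $\kappa(\delta)=\sup\{|q_j(t)|:q\in\Q,\ j\le J,\ w(t)\ge\delta\}$. If $\kappa(\delta)^r>x$, then by monotonicity some $|q_j|^r$ exceeds $x$ on an interval of length $\delta$. Hence $p(x):=\max_j\p(H_j(X_j)^r>x)\ge\delta$. By Fubini's theorem,
\[
\int_0^{1/2}\kappa(\delta)^r\delta^{-1/2}d\delta\le2\int_0^\infty p(x)^{1/2}dx<\infty.
\]
Since $\kappa$ is nonincreasing, it follows that
\begin{equation}\label{sum}
\sum_{k\ge1}2^{-k/2}\kappa(2^{-k-1}/M)^r<\infty\qquad\text{for every }M\ge1.
\end{equation}

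Let $\Lambda_k=\{2^{-k-1}<w\le2^{-k}\}$ and suppose $M(\tau)\le M$. On $\Lambda_k$ the coordinates of $q$ and of $q\circ\tau$ are bounded by $\kappa_k=\kappa(2^{-k-1}/M)$. Fix $j$ and $x$, and put $u=\sup\{t:q_j(t)\le x\}$, with $\sup\emptyset=0$. The set of $t$ for which exactly one of $q_j(t)$ and $q_j(\tau_j(t))$ exceeds $x$ is an interval with endpoints $u$ and $G_j(u)$.

With $\delta=2^{-k}$, the part of this interval in $(0,\delta]$ has length at most $|G_j(u)-u|$ if $u\le\delta$, and at most $|G_j(\delta)-\delta|$ if $u>\delta$. Both bounds are at most $s_k(\tau)$. The same holds in $[1-\delta,1)$. Integrating over $|x|\le\kappa_k$ gives $\int_{\Lambda_k}|q_j\circ\tau_j-q_j|\le4\kappa_ks_k(\tau)$. The bound on $\partial_jT$ now yields
\[
R_K(\tau)\le C\sum_{k\ge K}\kappa(2^{-k-1}/M)^r\,s_k(\tau)\qquad\text{if }M(\tau)\le M.
\]
The assertions on $R_K$ follow from \eqref{sum}, Lemma~\ref{l:time}~ii) and Markov's inequality.

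For $q\in\Gamma$ and $u\in\Lambda_k$ we have $|q_j(u\pm)|\le\kappa(2^{-k-1})$. The $j$-th coordinates of $q[u,s\one+\beta(u)]$ and $q[u,s\one]$ differ, by $\Delta q_j(u)$, only for $s$ in an interval of length $|\beta_j(u)|$. Therefore
\[
|D|_K(q;\beta)\le C\sum_{k\ge K}\kappa(2^{-k-1})^r\sup_{\Lambda_k}|\beta|,
\]
and this series has finite expectation.
\end{proof}

The central step is deterministic. It differentiates the cost along a moving sequence of quantile functions.

\begin{lem}\label{l:bulk}
Let $\Phi\in C^1(\R^J)$, let $\chi$ be continuous with compact support in $(0,1)$, and let $\eps_n>0$ tend to zero. Let $\tau^n$ be vectors of nondecreasing maps of $(0,1)$ into itself such that $\beta^n=(\tau^n-\id)/\eps_n$ converges uniformly to a function $\beta$ continuous on $[0,1]$. Let $q^n$ be vectors of nondecreasing left-continuous functions, uniformly bounded on compact subsets of $(0,1)$. Then
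\[
\delta_n=\frac1{\eps_n}\int_0^1\chi\,\big\{\Phi(q^n\circ\tau^n)-\Phi(q^n)\big\}\,dt
\]
is bounded for large $n$. If $q^n$ converges to $q$, and points $v_n$ as in \eqref{S} exist at each common jump of $q$, then
\[
\delta_n\to\sum_j\int_0^1\chi\beta_j\,\partial_j\Phi(q)\,dq_j^c+\sum_u\chi(u)\int_\R\Big\{\Phi\big(q[u,s\one+\beta(u)]\big)-\Phi\big(q[u,s\one]\big)\Big\}ds.
\]
\end{lem}

\begin{proof}
Change $q^n(t)$ into $q^n(\tau^n(t))$ one coordinate at a time. For the $j$-th step put $u_n(x)=\sup\{t:q_j^n(t)\le x\}$, so that $q^n_j(t)>x$ if and only if $t>u_n(x)$. This step changes $\Phi$ by
\[
\int_\R\big(1_{\{\tau_j^n(t)>u_n(x)\}}-1_{\{t>u_n(x)\}}\big)\,\partial_j\Phi(y^{n,j}(t,x))\,dx.
\]
Here the $k$-th coordinate of $y^{n,j}(t,x)$ is $q_k^n(\tau_k^n(t))$ for $k<j$, is $x$ for $k=j$, and is $q_k^n(t)$ for $k>j$. Integrate against $\chi$ and substitute $t=t_n:=u_n(x)+\eps_ns$. This gives
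\begin{equation}\label{tele}
\delta_n=\sum_j\iint\chi(t_n)\big(1_{\{s+\beta_j^n(t_n)>0\}}-1_{\{s>0\}}\big)\,\partial_j\Phi(y^{n,j}(t_n,x))\,ds\,dx.
\end{equation}
The integrand vanishes unless $t_n$ is in the support of $\chi$, $|s|\le\|\beta_j^n\|_\infty$, and $x$ lies between $q_j^n(t_n)$ and $q_j^n(\tau_j^n(t_n))$. For large $n$ it is therefore uniformly bounded and supported in a fixed bounded set. This proves the first assertion. For the second, it remains to find the almost everywhere limit of the integrand.

For all but countably many $x$, $u_n(x)$ tends to $u=u(x):=\sup\{t:q_j(t)\le x\}$. If $u\in\{0,1\}$, the integrand is eventually zero. Let $u\in(0,1)$ and $k\ne j$. We claim that, for almost every such $(x,s)$,
\begin{equation}\label{claim}
q_k^n(t_n)\to q[u,s\one]_k,\qquad q_k^n(\tau_k^n(t_n))\to q[u,s\one+\beta(u)]_k .
\end{equation}
If $q_k$ is continuous at $u$, this follows from monotonicity, since both arguments tend to $u$. Otherwise $u$ belongs to a countable set. After discarding countably many $x$ we then have $q_j(u-)<x<q_j(u+)$, so $u$ is a common jump. With $v_n$ as in \eqref{S}, $q_j^n(v_n-)<x<q_j^n(v_n+)$ for large $n$, that is, $u_n(x)=v_n$. Hence
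\[
t_n=v_n+\eps_ns,\qquad\tau_k^n(t_n)=v_n+\eps_n(s+\beta_k^n(t_n)).
\]
If $t_n'>v_n$ and $t_n'\to u$, then $q_k^n(t_n')\ge q_k^n(v_n+)\to q_k(u+)$, while monotonicity gives $\limsup q_k^n(t_n')\le q_k(u+)$. So $q_k^n(t_n')\to q_k(u+)$. In the same way $q_k^n(t_n')\to q_k(u-)$ if $t_n'<v_n$. This proves \eqref{claim} for $s\notin\{0,-\beta_k(u)\}$.

We can now apply dominated convergence in \eqref{tele}. The image of Lebesgue measure under $x\mapsto u(x)$, restricted to $(0,1)$, is $dq_j$. If $q$ is continuous at $u(x)$, then $x=q_j(u)$ and the limiting integral in $s$ is $\chi(u)\beta_j(u)\partial_j\Phi(q(u))$. These $x$ give the first sum. At a jump $u$ of $q$, integrate over $q_j(u-)<x<q_j(u+)$ and sum over $j$. For each $s$ this reverses the telescoping, and gives $\chi(u)\{\Phi(q[u,s\one+\beta(u)])-\Phi(q[u,s\one])\}$.
\end{proof}

\medskip
\noindent\textsc{Proof of Theorem~\ref{t:main}.}
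Let $(\tau^n,\eps_n,\beta)$ be as in Lemma~\ref{l:time}, and put $Z_n=(A(\tau^n)-A)/\eps_n$. Since $|Z_n|\le R_1(\tau^n)/\eps_n$, tightness follows from Lemma~\ref{l:tail}. Under \eqref{S} we prove that
\begin{equation}\label{inprob}
Z_n\to\Psi(\beta)\quad\text{in probability.}
\end{equation}
The passage to near-minimizers below is the standard argument for optimal values; see \cite{Shapiro,BLL}.

Choose a continuous $\chi_K:(0,1)\to[0,1]$ with compact support, equal to $1$ on $\{w\ge2^{-K}\}$. Set
\[
Z_n^K=\inf_{q\in\Q}\Big\{\frac{U(q)-A}{\eps_n}+\delta_n(q)\Big\},\qquad\delta_n(q)=\frac1{\eps_n}\int_0^1\chi_K\{T(q\circ\tau^n)-T(q)\}\,dt.
\]
The jump term in \eqref{D} is positively homogeneous in $\beta(u)$. So the limit in Lemma~\ref{l:bulk}, for $\Phi=T$ and $\chi=\chi_K$, is $D(q;\chi_K\beta)$. Moreover,
\[
|Z_n-Z_n^K|\le R_K(\tau^n)/\eps_n,\qquad|\Psi(\beta)-\Psi(\chi_K\beta)|\le\sup_{q\in\Gamma}|D|_K(q;\beta).
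\]
By Lemma~\ref{l:tail} it suffices to show that $Z_n^K\to\Psi(\chi_K\beta)$ for each outcome at which Lemma~\ref{l:time}~i) holds.

Let $q\in\Gamma$. Thinning a minimizing sequence, we find $q^n\in\Q$ converging to $q$ with $U(q^n)-A\le\eps_n^2$. Lemma~\ref{l:bulk} gives $\limsup Z_n^K\le D(q;\chi_K\beta)$. Thus $\limsup Z_n^K\le\Psi(\chi_K\beta)$.

Conversely, let $q^n$ attain the infimum in $Z_n^K$ up to $1/n$. The sequence $\delta_n(q^n)$ is bounded, so $U(q^n)-A=O(\eps_n)$ and $q^n$ is minimizing. Every subsequence has a further subsequence converging to some $q\in\Gamma$. Along it,
\[
Z_n^K\ge\delta_n(q^n)-1/n\to D(q;\chi_K\beta)\ge\Psi(\chi_K\beta).
\]
This proves \eqref{inprob}.

Finally, let $\G$ be equicontinuous and let $q^n=q_{\varphi^n}$ converge to $q$. Fix $u$, $j$ and $\eta>0$, and put $x=Q_j(u+)\in I_j$. There is a continuity point $t>u$ of $q_j$ such that $q_j(t)-q_j(u+)\le\eta$ and $\varphi_j(Q_j(t))-\varphi_j(x)\le\eta$ for all $\varphi\in\G$. Since $q^n_j(u+)=\varphi_j^n(x)$, we get $\limsup|q_j^n(u+)-q_j(u+)|\le2\eta$. Left limits are treated in the same way. Hence \eqref{S} holds with $v_n=u$.
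\hfill$\Box$

\medskip
We shall twice use the following fact. If $(\zeta_s)$ is a jointly measurable family of standard normal variables, $\nu$ is a $\sigma$-finite measure of infinite mass, and $p>0$, then
\begin{equation}\label{gauss}
\int|\zeta_s|^p\,d\nu(s)=\infty\quad\text{almost surely.}
\end{equation}
Indeed, if $\p(\Omega_0)>0$, then $\E[|\zeta_s|^p1_{\Omega_0}]$ is bounded below by a positive constant depending only on $p$ and $\p(\Omega_0)$. So the integral cannot be bounded on $\Omega_0$.

\medskip
\noindent\textsc{Proof of Theorem~\ref{t:lip}.}
Assume i), and let $\G$ be uniformly Lipschitz, normalized by $q_1(1/2)=0$. Write $Q=(Q_j)_j$. For $q\in\Q$,
\begin{equation}\label{lipbound}
|N(q\circ\tau)-N(q)|\le L\|Q\circ\tau-Q\|,\qquad|N(q)-T(q(1/2))^{1/r}|\le L\|Q-Q(1/2)\|.
\end{equation}
Let $\G'=\{\varphi\in\G:N(q_\varphi)\le A^{1/r}+1\}$. The second bound shows that $q_\varphi(1/2)$ is bounded on $\G'$. So the envelopes of $\G'$ are at most $C+L|x|$, and \eqref{M} gives \eqref{E} for $\G'$. The two classes have the same $A$ and the same $\Gamma$. By the first bound they also have the same $A(\tau)$ when $2L\|Q\circ\tau-Q\|<1$. For $\tau=\tau^n$ the probability of this event tends to one, by Lemma~\ref{l:time}~iii). Thus \eqref{inprob} holds for $\G$, which gives ii) and the form of the limit. Clearly ii) implies iii).

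Now suppose that i) fails. After relabelling the samples, and reflecting them all if necessary, $Y=\max(X_1,0)^r$ satisfies $\int_0^\infty\p(Y>y)^{1/2}dy=\infty$ and $0<\E Y<\infty$. For a Borel function $e:[0,\infty)\to[1,2]$ put
\[
f_e(y)=\int_0^ye,\qquad\phi_e(x)=\Big(\frac{f_e(\max(x,0)^r)}{\E f_e(Y)}\Big)^{1/r}.
\]
Since $y\le f_e(y)\le2y$, the map $\phi_e$ is nondecreasing and $2(\E Y)^{-1/r}$-Lipschitz. We have $T(y,0,\dots,0)=c|y|^r$ with $c>0$. So the deformation $(\phi_e,0,\dots,0)$ has population criterion $c$, whatever $e$. Its empirical criterion is the sample mean
\[
\frac cn\sum_{i=1}^n\phi_e(X_{i,1})^r=c+\frac{c}{\sqrt n\,\E f_e(Y)}\int_0^\infty e(y)\,\gamma_n(y)\,dy,
\]
where $\gamma_n(y)=\sqrt n\big(\frac1n\#\{i:Y_i>y\}-\p(Y>y)\big)$ and $Y_i=\max(X_{i,1},0)^r$.

Put $S_n=\int\gamma_n=\sqrt n(\frac1n\sum_iY_i-\E Y)$. If $\E Y^2=\infty$, then $S_n$ is not tight, by the converse central limit theorem. The class with the single function $e\equiv1$ then violates iii).

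If $\E Y^2<\infty$, then $S_n$ is tight, and we take the class of all $e$. Choosing $e=2$ where $\gamma_n<0$ and $e=1$ elsewhere gives
\[
\int e\gamma_n=\frac32S_n-\frac12\int|\gamma_n|.
\]
By Donsker's theorem, $\int_0^K|\gamma_n|\rightharpoonup\int_0^K|B_1(\p(Y\le y))|\,dy$ for each $K$. By \eqref{gauss}, the limit increases to infinity with $K$, almost surely. So $\int|\gamma_n|\to\infty$ in probability (compare \cite{BGM}). As $\E f_e(Y)\le2\E Y$, we conclude that $\sqrt n(A_n-A)\to-\infty$ in probability.

The example can be made of strictly increasing maps. Replace $\phi_e(x)$ by $\phi_e(x)+\lambda\min(x,0)$, and $0$ by $\lambda(\arctan x-\pi/2)$, with $\lambda$ ranging over $(0,1]$. Taking positive parts of the coordinates does not increase $T$, and $\lambda$ may tend to zero. So $A$ and $A_n$ are unchanged.
\hfill$\Box$

\medskip
\noindent\textsc{Proof of Theorem~\ref{t:equi}.}
Pointwise bounded monotone maps are uniformly bounded on compact sets. So i) implies ii) by Theorem~\ref{t:main}.

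Suppose that $\mathcal H$ is not equicontinuous at $x_0$. By reflection we may assume that this happens on the right of $x_0$. Helly's theorem gives a sequence in $\mathcal H$ that converges at every point to a nondecreasing $\phi$ with $d:=\phi(x_0+)-\phi(x_0)>0$. Let $\eta\in(0,1/2)$, to be chosen small, and let $a_k=2^{-k^2}$.

Choose $y_1>x_0$ with $\phi(y_1)-\phi(x_0+)\le\eta d$. Given $y_1>\dots>y_k>x_0$, choose $\psi_k\in\mathcal H$ within $\eta da_{k+1}/2$ of $\phi$ at $x_0,y_1,\dots,y_k$. Then, by continuity of $\psi_k$, choose $y_{k+1}\in(x_0,y_k)$ with $\psi_k(y_{k+1})-\psi_k(x_0)\le\eta da_{k+1}/2$. Take
\[
\mathcal H'=\{\psi_k:k\ge1\},\qquad\mu_1=\tfrac12\delta_{x_0}+\sum_{k\ge1}(a_k-a_{k+1})\delta_{y_k},\qquad\mu_2=\mu_1(\phi).
\]
There is a nondecreasing $e$ with $0\le e\le\eta d$, vanishing on $(0,1/2]$, such that, with $a=a_{k+1}$,
\[
Q_2=\phi(x_0)+(d+e)1_{(1/2,1)},\qquad\big|\psi_k\circ Q_1-\phi(x_0)-(d+e)1_{(1/2+a,1)}\big|\le\eta da.
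\]
In particular $A=0$. Let $G_1,G_2$ be the two uniform empirical distribution functions. Then
\[
\psi_k\circ Q_1\circ\tau_{n,1}-Q_2\circ\tau_{n,2}=d\big(1_{\{\tau_{n,1}>1/2+a\}}-1_{\{\tau_{n,2}>1/2\}}\big)+\rho,
\]
where $|\rho|\le2\eta d$ and
\[
\int_0^1|\rho|\le\eta d\big(\|G_1-G_2\|_\infty+G_1(1/2+a)-G_1(1/2)+a\big).
\]
The difference of indicators is nonzero on a set of length $\ell_n(a)=|G_1(1/2+a)-G_2(1/2)|$. As $T(y)=2^{-r}|y_1-y_2|^r$, the empirical criterion $U_{n,k}$ of $(\psi_k,\id)$ satisfies
\begin{equation}\label{sand}
(1-2\eta)^r\ell_n(a)\le(2/d)^rU_{n,k}\le(1+2\eta)^r\ell_n(a)+\rho_{n,k},
\end{equation}
where $\rho_{n,k}\ge0$, $\E\rho_{n,k}\le C\eta^r(n^{-1/2}+a)$, and $C$ depends only on $r$.

Suppose that $(2/d)^r\sqrt nA_n\rightharpoonup Z$, and put $\xi=B_2(1/2)-B_1(1/2)$. Along $n=(a_ka_{k+1})^{-1}$ we have $\sqrt na_k\to\infty$ and $\sqrt na_{k+1}\to0$. Therefore $\inf_{l\ge2}\sqrt n\,\ell_n(a_l)\to|\xi|$, and \eqref{sand} gives
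\[
\E Z\ge(1-2\eta)^r\,\E|\xi|.
\]
Along $n=a_k^{-2}$, the variables $\sqrt n\,\ell_n(a_k)$ and $\sqrt n\,\ell_n(a_{k+1})$ are bounded in $L^2$ and tend to $|1+\xi|$ and $|\xi|$. By \eqref{sand} and Fatou's lemma,
\[
\E Z\le(1+2\eta)^r\,\E\min(|\xi|,|1+\xi|)+C\eta^r.
\]
Since $\E\min(|\xi|,|1+\xi|)<\E|\xi|$, the two inequalities are incompatible when $\eta$ is small enough, depending only on $r$.
\hfill$\Box$

\medskip
For the null case we use the inequality of Bobkov and Ledoux \cite[Theorem~5.3]{BL}. In quantile form it says that, for $g\in L^r(0,1)$ nondecreasing and locally absolutely continuous,
\begin{equation}\label{BLineq}
\E\|g\circ\tau_{n,j}-g\|_r^r\le C_r\,n^{-r/2}\JJ_r(g).
\end{equation}
If $\JJ_r(g)<\infty$, it implies that
\begin{equation}\label{qclt}
\|\sqrt n(g\circ\tau_{n,j}-g)-g'B_j\|_r\to0\quad\text{in probability.}
\end{equation}
To see this, write $g=g_1+g_2$ with $g_1'=\min(g',K)$. For $g_1$, \eqref{qclt} holds by bounded convergence. For $g_2$, the $r$-th powers of the norms of both terms have expectation at most $C\JJ_r(g_2)$, which tends to zero as $K\to\infty$.

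\medskip
\noindent\textsc{Proof of Theorem~\ref{t:null}.}
Each $q\in\overline\Q$ has a continuous nondecreasing version with $|q_j(t)-q_j(s)|\le L|Q_j(t)-Q_j(s)|$. Convergence in $\LL$ of such functions is locally uniform, so $A_n^{1/r}=\inf_{q\in\overline\Q}N(q\circ\tau_n)$. The second bound in \eqref{lipbound}, Helly's theorem and dominated convergence show that the set
\[
\mathcal K=\{q\in\overline\Q:q_1(1/2)=0,\ N(q)\le1\}
\]
is compact in $\LL$. In particular $\Gamma_0\ne\emptyset$. Let $W=\inf_{g\in\Gamma_0}\inf_{h\in C_g}N(g'B+h)$. We prove that
\begin{equation}\label{nullprob}
\sqrt n\,A_n^{1/r}\to W\quad\text{in probability.}
\end{equation}

\emph{Upper bound.} Let $g\in\Gamma_0$ and $h\in\mathcal T_g$. There are nonrandom $q^n=g\one+h^n/\sqrt n$ in $\overline\Q$ with $h^n\to h$ in $\LL$. By \eqref{qclt} and Lemma~\ref{l:time}~iii),
\[
\sqrt nA_n^{1/r}\le N\big(\sqrt n((g\one)\circ\tau_n-g\one)+h^n\circ\tau_n\big)\to N(g'B+h)\quad\text{in probability.}
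\]
Since $N(y+\Pi h)=N(y+h)$, we may replace $C_g$ by $\mathcal T_g$ in the definition of $W$. Endow the set of pairs $(g',h)$ with convergence in measure of $g'$ and norm convergence of $h$. This is a separable metrizable space. Almost surely $Q_j'B_j\in L^r$ for all $j$, and then $N(g'B+h)$ is continuous on this space, because $0\le g'\le LQ_j'$. So $W$ is an infimum over a fixed countable set of pairs. It follows that $\p(\sqrt nA_n^{1/r}>W+\eta)\to0$ for every $\eta>0$.

\emph{Lower bound.} By \eqref{qclt}, every subsequence has a further subsequence along which $\sqrt n\|Q\circ\tau_n-Q\|$ is almost surely bounded. Fix an outcome for which this holds and $\sqrt n(\tau_n-\id)\to B$ uniformly. Choose $q^n\in\overline\Q$ with $q_1^n(1/2)=0$ and $N(q^n\circ\tau_n)\le A_n^{1/r}+1/n$, and put $Y^n=\sqrt n(q^n\circ\tau_n-q^n)$.

The Lipschitz property shows that $Y^n$ is bounded in $\LL$, and the first bound in \eqref{lipbound} shows that $\sqrt nA_n^{1/r}$ is bounded. Hence so is $\sqrt nN(q^n)$, and with it $\sqrt n\|\Pi q^n\|$, since $\|\Pi y\|\le2N(y)$. Take a subsequence that realizes $\liminf\sqrt nA_n^{1/r}$. By compactness of $\mathcal K$ and reflexivity of $\LL$, we may assume that $q^n\to g\one$ with $g\in\Gamma_0$, and that $\sqrt n\,\Pi q^n\to h$ weakly. By \eqref{R}, $h\in C_g$.

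As $g$ is continuous, Lemma~\ref{l:bulk} applies with $\Phi(y)=y_j$. It gives $\int\chi Y_j^n\to\int\chi B_j\,g'$ for every continuous compactly supported $\chi$. Since $Y^n$ is bounded, $Y^n\to g'B$ weakly. The seminorm $N$ is weakly lower semicontinuous, so
\[
\liminf\sqrt nA_n^{1/r}=\liminf N(\sqrt n\,\Pi q^n+Y^n)\ge N(h+g'B)\ge W.
\]
This proves \eqref{nullprob}, and hence \eqref{nulllim}.

\emph{Convex classes.} If $\G$ is convex, so is $\overline\Q$. Then $\mathcal T_g$ is the closure of the cone generated by $\overline\Q-g\one$, and $C_g$ is the closure of the cone generated by $\Pi\overline\Q$. This set is convex and closed, hence weakly closed, and it contains every $\Pi q^n/\eps_n$. So \eqref{R} holds.

\emph{Necessity of \eqref{J}.} Let $g$ be the common quantile function. If $n^{r/2}A_n$ is tight, then $\liminf\sqrt n\|g\circ\tau_{n,1}-g\circ\tau_{n,2}\|_r$ is almost surely finite. Apply Lemma~\ref{l:bulk} to the constant sequence $g\one$, with $\Phi(y)=y_1-y_2$. For every continuous compactly supported $\chi$ it gives
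\[
\int\chi\,\sqrt n(g\circ\tau_{n,1}-g\circ\tau_{n,2})\,dt\to\int\chi\,(B_1-B_2)\,dg.
\]
By duality, the measure $(B_1-B_2)\,dg$ almost surely has a density in $L^r$. By Fubini's theorem, almost surely $B_1\ne B_2$ $dg$-almost everywhere. Therefore $dg$ is absolutely continuous, and $\int|B_1-B_2|^r(g')^r<\infty$ almost surely. Now \eqref{gauss} gives $\JJ_r(g)<\infty$.
\hfill$\Box$

\medskip
\noindent\textsc{Proof of Theorem~\ref{t:boot}.}
If a statistic converges in probability to a variable independent of $\tau_n$, then its conditional law given $\tau_n$ converges weakly, in probability, to the law of that variable. We check this in each case.

In i), \eqref{inprob} gives $\sqrt m(A_m^*-A)\to\Psi(B^*)$ in probability, and $\sqrt m(A_n-A)\to0$ in probability. If $m=n$ and $\Psi$ is linear, \eqref{inprob} gives instead
\[
\sqrt n(A_n^*-A_n)\to\Psi(B+B^*)-\Psi(B)=\Psi(B^*).
\]

For ii) we use the coupling argument of \cite[Theorem~5.3]{BLL}. By the Lipschitz property and \eqref{BLineq},
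\[
\E\big|A(\tau_n\circ\tau_m^*)^{1/r}-A(\tau_m^*)^{1/r}\big|^r\le L^r\,\E\|(Q\circ\tau_n-Q)\circ\tau_m^*\|^r=L^r\,\E\|Q\circ\tau_n-Q\|^r=O(n^{-r/2}).
\]
This is $o(m^{-r/2})$, and \eqref{nullprob} applied to $\tau_m^*$ completes the proof.
\hfill$\Box$

\begin{thebibliography}{99}
\bibitem{AC} M. Agueh and G. Carlier. Barycenters in the Wasserstein space. \emph{SIAM J. Math. Anal.} 43 (2011), 904--924.
\bibitem{BFK} P. Berthet, J.-C. Fort and T. Klein. A central limit theorem for Wasserstein type distances between two different laws. arXiv:1710.09763.
\bibitem{BL} S. Bobkov and M. Ledoux. One-dimensional empirical measures, order statistics, and Kantorovich transport distances. \emph{Mem. Amer. Math. Soc.} 261 (2019), no.~1259.
\bibitem{Bolstad} B. Bolstad, R. Irizarry, M. {\AA}strand and T. Speed. A comparison of normalization methods for high density oligonucleotide array data based on variance and bias. \emph{Bioinformatics} 19 (2003), 185--193.
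\bibitem{Chernoff} H. Chernoff. On the distribution of the likelihood ratio. \emph{Ann. Math. Statist.} 25 (1954), 573--578.
\bibitem{BGM} E. del Barrio, E. Gin\'e and C. Matr\'an. Central limit theorems for the Wasserstein distance between the empirical and the true distributions. \emph{Ann. Probab.} 27 (1999), 1009--1071.
\bibitem{survey} E. del Barrio, A. Gonz\'alez-Sanz, J.-M. Loubes and D. Rodr\'iguez-V\'itores. Distributional limit theory for optimal transport. arXiv:2505.19104.
\bibitem{BGLL} E. del Barrio, P. Gordaliza, H. Lescornel and J.-M. Loubes. Central limit theorem and bootstrap procedure for Wasserstein's variations with an application to structural relationships between distributions. \emph{J. Multivariate Anal.} 169 (2019), 341--362. arXiv:1611.04323.
\bibitem{BGL} E. del Barrio, P. Gordaliza and J.-M. Loubes. A central limit theorem for $L_p$ transportation cost on the real line with application to fairness assessment in machine learning. \emph{Inf. Inference} 8 (2019), 817--849.
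\bibitem{BLL} E. del Barrio, H. Lescornel and J.-M. Loubes. A statistical analysis of a deformation model with Wasserstein barycenters: estimation procedure and goodness of fit test. arXiv:1508.06465.
\bibitem{Dumbgen} L. D\"umbgen. On nondifferentiable functions and the bootstrap. \emph{Probab. Theory Related Fields} 95 (1993), 125--140.
\bibitem{FM} G. Freitag and A. Munk. On Hadamard differentiability in $k$-sample semiparametric models, with applications to the assessment of structural relationships. \emph{J. Multivariate Anal.} 94 (2005), 123--158.
\bibitem{Geyer} C. Geyer. On the asymptotics of constrained $M$-estimation. \emph{Ann. Statist.} 22 (1994), 1993--2010.
\bibitem{HKSM} S. Hundrieser, M. Klatt, T. Staudt and A. Munk. A unifying approach to distributional limits for empirical optimal transport. arXiv:2202.12790.
\bibitem{HMWM} S. Hundrieser, G. Mordant, C. Weitkamp and A. Munk. Empirical optimal transport under estimated costs: distributional limits and statistical applications. arXiv:2301.01287.
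\bibitem{MC} A. Munk and C. Czado. Nonparametric validation of similar distributions and assessment of goodness of fit. \emph{J. R. Stat. Soc. Ser. B} 60 (1998), 223--241.
\bibitem{Shapiro} A. Shapiro. Asymptotic analysis of stochastic programs. \emph{Ann. Oper. Res.} 30 (1991), 169--186.
\bibitem{SW} G. Shorack and J. Wellner. \emph{Empirical Processes with Applications to Statistics}. Wiley, 1986.
\bibitem{SM} M. Sommerfeld and A. Munk. Inference for empirical Wasserstein distances on finite spaces. \emph{J. R. Stat. Soc. Ser. B} 80 (2018), 219--238.
\end{thebibliography}

\end{document}
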